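\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mD}{\mathbb D}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mR}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\bM}{\mathbf M}
\newcommand{\bI}{\mathbf I}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\cur}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}

\title[Half-flats and the divergence gap]{Half-flats without periodicity, and the divergence gap for quasiflats.}
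\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gamma$ be a $k$-flat in a complete CAT(0)-space. We bound the volume of the set of points where $\gamma$ fails to bound an approximate half-flat, in terms of the divergence of $\gamma$. For locally compact spaces it follows that a single disk linking $\gamma_\om$ in an asymptotic cone confines this set to codimension one. No periodicity is assumed, and the three half-flat criteria of Francaviglia and Lafont are special cases.

We then prove a gap theorem for all $k$-dimensional quasiflats in complete spaces with a conical bicombing. The divergence, minimized over all centers, is either $O(r^k)$ or at least of order $r^{k+1}$, and the second alternative can be recognized at a single scale. In particular, every Morse quasiflat in such a space has divergence at least of order $r^{k+1}$. These growth rates are optimal for every $k$.
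\end{abstract}

\maketitle

\section{Introduction.}

Let $M$ be a complete CAT(0)-space, and let $\gamma\subset M$ be a {\it $k$-flat}, $k\geq 1$, which we identify with $\mR^k$. We say that $\gamma$ {\it bounds a half-flat} if its inclusion extends to an isometric embedding of $\gamma\times[0,\infty)$. For locally compact $M$, Francaviglia and Lafont \cite{FL} showed how to read this off from the limit $\gamma_\om$ of $\gamma$ in an asymptotic cone $X$. Their main theorem produces a half-flat from a {\it flattening sequence}: infinitely many disks in $X$ linking $\gamma_\om$, of bounded diameter, whose distances to $\gamma_\om$ tend to infinity. They deduce that a half-flat bounded by $\gamma_\om$ suffices. A bi-Lipschitz half-flat suffices too if $\gamma$ is {\it periodic}, meaning that its stabilizer acts cocompactly on it. In this paper we determine how much large scale information is needed, and what remains true without periodicity. We give three results, and examples showing that their growth rates are optimal.

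Two definitions are needed. We write $B(p,r)$ for open balls in $\mR^k$, and $U(x,r)$ for open balls in other spaces. For $0<\eps\leq R$, an {\it $(\eps,R)$-half-flat at $p\in\gamma$} is a map $\psi:\bar B(p,R)\times[0,R]\to M$ with $\psi(q,0)=q$ which changes distances by at most $\eps$. The {\it exceptional set} $E(\eps,R)\subset\gamma$ consists of the points at which there is no such map. If $M$ is locally compact, then $\gamma$ bounds a half-flat exactly when all these sets are empty. The {\it divergence} $\dv(o,r)$ is the infimal $k$-volume needed to fill a non-zero multiple of the sphere $\partial B(o,r)\subset\gamma$ outside $U(o,r/2)$; see Section 2. A half-flat gives $\dv(o,r)=O(r^k)$. Our first result goes in the opposite direction, with $\vol$ denoting outer Lebesgue measure.

\begin{ThmA}[Small fillings $\Rightarrow$ half-flats at most points]
Let $\gamma$ be a $k$-flat in a complete CAT$(0)$-space. For all $o\in\gamma$, $0<\eps\leq R$ and $r\geq 32R$,
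$$\vol\big(E(\eps,R)\cap B(o,r/8)\big)\leq C_k\,R\Big(\frac R\eps\Big)^{2k+2}\,\frac{\dv(o,r)}{r},$$
where $C_k$ depends only on $k$.
\end{ThmA}

Thus a periodic flat in a locally compact space bounds a half-flat as soon as $\dv(o,r)=o(r^{k+1})$ along some sequence of radii tending to infinity.

Now let $X$ be an asymptotic cone of $M$, taken at a fixed base-point $*\in\gamma$, and let $\pi$ denote nearest point projection to $\gamma$ or $\gamma_\om$. A {\it linking disk} is a continuous map $f:\mD^k\to X\setminus\gamma_\om$ such that $\pi\circ f|_{\partial\mD^k}$ misses $*$ and is not null-homotopic in $\gamma_\om\setminus\{*\}$. Its {\it ratio} is $\diam f(\mD^k)/d(f(\mD^k),\gamma_\om)$.

\begin{ThmB}[One linking disk $\Rightarrow$ half-flats off codimension one]
Let $\gamma$ be a $k$-flat in a complete, locally compact CAT$(0)$-space. Suppose that $\gamma_\om$ has a linking disk, and let $\delta$ be its ratio. Then for all $0<\eps\leq R$:
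\begin{enumerate}
\item there is a $C$ with $\vol\big(E(\eps,R)\cap B(o,r)\big)\leq Cr^{k-1}$ for all $o\in\gamma$, $r>0$;
\item $E(\eps,R)$ is empty if $\eps\geq 12\sqrt\delta\, R$.
\end{enumerate}
\end{ThmB}

This contains the three theorems of \cite{FL}. A flattening sequence consists of linking disks whose ratios tend to zero, so part (2) gives a half-flat. A half-flat bounded by $\gamma_\om$ contains a linking disk even if it is only topologically embedded: push a disk of $\gamma_\om$ slightly into it. So part (1) applies. Finally, a periodic flat that bounds no half-flat has an exceptional set of positive density, which part (1) excludes.

In Section 4 we pass from flats to quasiflats, and from CAT(0)-spaces to spaces with a conical bicombing. These include Busemann spaces and injective spaces. An {\it $(L,A)$-quasiflat} is a map $\Phi:\mR^k\to M$ with
$$L^{-1}|p-q|-A\leq d(\Phi(p),\Phi(q))\leq L|p-q|,$$
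where $L\geq1$ and $A\geq 0$. Its divergence $\dv(p,r)$ is defined as for flats, and we put $\dv(r)=\inf_p\dv(p,r)$.

\begin{ThmC}[Large divergence at one scale $\Rightarrow$ divergence $r^{k+1}$]
For all $k$ and $L$ there are $\Lambda,c>0$ with the following property. Let $\Phi$ be a $k$-dimensional $(L,A)$-quasiflat in a complete metric space with a conical bicombing. If $\dv(s)\geq\Lambda s^k$ for one $s>\Lambda A$, then
$$\dv(r)\geq c\,\frac{r^{k+1}}{s}\qquad\text{for all } r\geq s.$$
\end{ThmC}

So either $\dv(r)<\Lambda r^k$ for every $r>\Lambda A$, or $\dv(r)$ grows at least like $r^{k+1}$. Neither local compactness nor a group action is assumed.

In Section 5 we give some applications:
\begin{itemize}
\item half-flat criteria for periodic flats, and for weakly recurrent ones;
\item constraints on quasi-isometric embeddings, with no periodicity assumption;
\item the optimal lower bound for the divergence of Morse quasiflats.
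\end{itemize}

\vskip 10pt

Besides \cite{FL}, the closest earlier work is that of Huang, Kleiner and Stadler \cite{HKS}. They call a quasiflat {\it Morse} if its divergence is super-Euclidean, with no rate required. They prove that a periodic flat in a proper CAT(0)-space is Morse exactly when it bounds no half-flat. For a non-periodic flat with a linking disk, their Proposition 1.15 gives a pointed limit of $\gamma$ which bounds a half-flat, so that $E(\eps,R)\neq\gamma$. Theorem B replaces this by the optimal volume bound, and Theorem C replaces super-Euclidean growth by the optimal rate. The exponent $k+1$ was obtained by Wenger \cite{We2} for flats of maximal dimension in proper cocompact CAT(0)-spaces, and Behrstock and Dru\c tu \cite{BD} proved lower bounds of this kind in mapping class groups. For $k=1$ the quadratic gap goes back to Kapovich and Leeb \cite[Prop.~3.3]{KaL}. Further credits are in the closing remarks.

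\section{Background material on currents and divergence.}

\begin{Def}
A {\em conical bicombing} on a metric space $M$ is a map $\sigma:M\times M\times[0,1]\to M$ such that $\sigma(x,y,\cdot)$ is a constant speed geodesic from $x$ to $y$, and
$$d\big(\sigma(x,y,t),\sigma(x',y',t)\big)\leq(1-t)\,d(x,x')+t\,d(y,y').$$
\end{Def}

The geodesics of a CAT(0)-space form a conical bicombing. From now on $M$ is complete and carries such a $\sigma$. Every quasi-isometric embedding $\mR^k\to M$ is at bounded distance from a quasiflat in our sense: restrict it to $\mZ^k$, and extend over a periodic triangulation by coning.

Our chains are the integral currents $\bI_j(M)$ of Ambrosio and Kirchheim \cite{AK}, which include the Lipschitz singular chains. We write $\|Z\|$ for the mass measure of $Z$, and $\bM(Z)$ for its total mass. A {\it filling} of $\Gamma$ is an integral current with boundary $\Gamma$, and $\Fill(\Gamma)$ is the infimum of the masses of fillings. We use the following facts from \cite{AK} and \cite{We1}.

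\begin{itemize}
\item If $f$ is $\lambda$-Lipschitz and $Z$ has dimension $j$, then $\|f_\#Z\|\leq\lambda^jf_*\|Z\|$.

\item (Slicing.) Let $\varphi:M\to\mR$ be Lipschitz and $Z\in\bI_k(M)$. For almost every $t$, the restriction $Z\res\{\varphi\leq t\}$ is integral. Its boundary is the sum of $(\partial Z)\res\{\varphi\leq t\}$ and a slice. The slice is supported in $\spt Z\cap\{\varphi=t\}$ and has mass at most $\Lip(\varphi)\frac{d}{dt}\|Z\|\{\varphi\leq t\}$.

\item The elements of $\bI_k(\mR^k)$ are the currents $\cur g$ given by integer valued functions $g\in BV(\mR^k)$. Such a current is determined by its boundary. Its mass is $\|g\|_1$, and the mass measure of its boundary is $|Dg|$. For a ball $B$ and a Lipschitz map $f:\mR^k\to\mR^k$, the multiplicity of $f_\#\cur B$ is the degree of $f|_B$.

\item (Homotopy.) Let $f:M\to M$ be $\lambda$-Lipschitz, $\lambda\geq1$, and let $\Gamma\in\bI_{k-1}(M)$ be a cycle of bounded support. The image $H_f(\Gamma)\in\bI_k(M)$ of $[0,1]\times\Gamma$ under $(t,x)\mapsto\sigma(x,f(x),t)$ satisfies
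\begin{equation}\label{homotopy}
\partial H_f(\Gamma)=f_\#\Gamma-\Gamma,\qquad \bM(H_f(\Gamma))\leq k\lambda^{k-1}\int d(x,f(x))\,d\|\Gamma\|.
\end{equation}
The mass bound is read off from the formula defining $[0,1]\times\Gamma$ (see \cite[Section 2.3]{We2}), because the homotopy is $\lambda$-Lipschitz in $x$ and has speed $d(x,f(x))$ in $t$.

\item (Isoperimetric inequality.) For $k\geq2$, every cycle $\Gamma\in\bI_{k-1}(M)$ has a filling of mass at most $C_k\bM(\Gamma)^{k/(k-1)}$. For $k=1$ we use instead that a non-zero element of $\bI_0(M)$ has mass at least $1$.
\end{itemize}

\begin{Def}[Divergence]
For an $(L,A)$-quasiflat $\Phi$, put $D(p,r)=\Phi_\#\cur{B(p,r)}$. Call $T\in\bI_k(M)$ {\em admissible} for $(p,r)$ if $\partial T=m\,\partial D(p,r)$ for some integer $m\neq0$, and $\spt T$ misses $U(\Phi(p),r/(2L))$. Then $\dv(p,r)\in[0,\infty]$ is the infimum of the masses of admissible currents. For flats we take $L=1$ and $A=0$.
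\end{Def}

Least mass fillings need not exist, so we use a standard substitute (compare \cite[Theorem 10.6]{AK} and \cite[Lemma 3.1]{We2}). Call $S\in\bI_k(M)$ {\it quasi-minimizing} if $\bM(S')\leq5\Fill(\partial S')$ whenever $S'$ is an integral current obtained by restricting $S$ to a Borel set.

\begin{Lem}[Quasi-minimizers]\label{qmin}
Let $w:M\to[1/2,1]$ be a Borel function, and put $\bM_w(S)=\int w\,d\|S\|$.
\begin{enumerate}
\item For every $S_0\in\bI_k(M)$ there is a quasi-minimizing $S$ with $\partial S=\partial S_0$ and $\bM_w(S)\leq\bM_w(S_0)$.
\item If $S$ is quasi-minimizing, $x\in\spt S$ and $t\leq d(x,\spt\partial S)$, then $\|S\|(U(x,t))\geq c_kt^k$, with $c_k>0$ depending only on $k$. Hence $\spt S$ lies within distance $(\bM(S)/c_k)^{1/k}$ of $\spt\partial S$.
\end{enumerate}
\end{Lem}

\begin{proof}
The fillings of $\partial S_0$ form a complete metric space for the distance $\bM(S_1-S_2)$, and $\bM_w$ is continuous on it. Ekeland's variational principle \cite{Ek} gives a filling $S$ with $\bM_w(S)\leq\bM_w(S_0)$ such that $\bM_w(S)\leq\bM_w(S_1)+\frac14\bM(S-S_1)$ for all fillings $S_1$. Let $S'$ be an integral restriction of $S$, let $V$ fill $\partial S'$, and take $S_1=S-S'+V$. We get
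$$\tfrac12\bM(S')\leq\bM(V)+\tfrac14\big(\bM(S')+\bM(V)\big),$$
which proves (1).

For (2), put $v(t)=\|S\|(\bar U(x,t))>0$. For almost every $t<d(x,\spt\partial S)$, slicing gives $v(t)\leq5C_kv'(t)^{k/(k-1)}$ if $k\geq2$. If $k=1$ the slice cannot vanish, so $v'(t)\geq1$. Now integrate.
\end{proof}

Asymptotic cones are as in \cite{FL}. Points of $X$ are represented by sequences $(x_j)$ in $M$, and distances are $\om$-limits of $d(x_j,y_j)/\lambda_j$, where $\om\text{-}\lim\lambda_j=\infty$. If $M$ is CAT(0), then $X$ is a complete CAT(0)-space. We identify $v\in\mR^k$ with the point $(*+\lambda_jv)$ of $\gamma_\om$.

\section{Small fillings, linking disks and half-flats}

In this section $M$ is a complete CAT(0)-space, $\gamma$ is a $k$-flat, and we prove Theorems A and B. The symbols $\lesssim$ and $\gtrsim$ hide constants depending only on $k$.

We use the four-point condition \cite[II.1.11]{BH}: every quadrilateral in $M$ has a planar counterpart with the same side lengths and with diagonals at least as long. It has two consequences. First,
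\begin{equation}\label{proj}
d(z,z')^2\geq|\pi z-\pi z'|^2+\big(d(z,\gamma)-d(z',\gamma)\big)^2.
\end{equation}
Indeed, $d(z,q)^2\geq d(z,\gamma)^2+|\pi z-q|^2$ for $q\in\gamma$, so the planar counterpart of $(z,\pi z,\pi z',z')$ has angles at least $\pi/2$ at its two middle vertices. Second, for $x\in M$ consider the convex function
$$F_x:\gamma\to\mR,\qquad F_x(q)=\tfrac12d(x,q)^2.$$
The inequality $d(x,q')^2+d(x',q)^2\leq d(x,q)^2+d(x',q')^2+2d(x,x')d(q,q')$ holds in the plane, and hence in $M$. It says that
\begin{equation}\label{quad}
F_x-F_{x'}\ \text{ is $d(x,x')$-Lipschitz.}
\end{equation}

Approximate half-flats will be obtained by coning towards a distant point.

\begin{Lem}[Almost equidistant points]\label{cone}
Let $p\in\gamma$, $0<\eta\leq1$ and $d(x,p)\geq2R$. If the oscillation of $d(x,\cdot)$ on $\bar B(p,2R)$ is at most $\eta R$, then there is a $(4\sqrt\eta R,R)$-half-flat at $p$.
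\end{Lem}

\begin{proof}
Let $\psi(q,t)$ be the point at distance $t$ from $q$ on the geodesic from $q$ to $x$. Put $a=d(x,q)$ and $a'=d(x,q')$, and let $\alpha$ be the comparison angle at $x$ between $q$ and $q'$. Then
\begin{align*}
d\big(\psi(q,t),\psi(q',t')\big)^2&\leq(a-t-a'+t')^2+4(a-t)(a'-t')\sin^2(\alpha/2)\\
&\leq(|t-t'|+\eta R)^2+|q-q'|^2.
\end{align*}
So $\psi$ increases distances by at most $\eta R$.

For $z=\psi(q,t)$ we have $\pi z\in\bar B(p,2R)$, and therefore
$$t\geq d(z,\gamma)\geq d(x,\pi z)-d(x,z)\geq t-\eta R.$$
It follows that $|\pi z-q|^2\leq t^2-d(z,\gamma)^2\leq2\eta R^2$. Thus $(\pi z,d(z,\gamma))$ is within $2\sqrt\eta R$ of $(q,t)$. By \eqref{proj}, $\psi$ decreases distances by at most $4\sqrt\eta R$.
\end{proof}

We write $(\nabla F)_B$ for the mean of $\nabla F$ over a ball $B$. If $F$ is convex on $\mR^k$, its Hessian is a positive semi-definite matrix of measures, and so is dominated by the measure $\Delta F$. For $B=B(p,4R)$ we have
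\begin{equation}\label{convex}
\Lip\big(F|_{\bar B(p,2R)}\big)\lesssim|(\nabla F)_B|+R^{1-k}\Delta F(B).
\end{equation}
To see this, subtract from $F$ the affine function with the same mean and the same mean gradient on $B$. By two applications of the Poincar\'e inequality, the difference $G$ satisfies $\int_B|G|\lesssim R^2\Delta F(B)$. As $G$ is convex, its Lipschitz constant on $\bar B(p,2R)$ is $\lesssim R^{-k-1}\int_B|G|$ (see \cite[Section 6.3]{EG}).

\begin{proof}[Proof of Theorem A]
Let $T$ be admissible for $(o,r)$, with multiplicity $m$. After projecting to the convex set $\bar U(o,r)$, we may assume that $r/2\leq d(o,x)\leq r$ on $\spt T$. Put $\eta=(\eps/4R)^2$ and $B_p=B(p,4R)$. Let $E'$ be the set of $p\in B(o,r/8)$ such that, for every $x\in\spt T$, the oscillation of $d(x,\cdot)$ on $\bar B(p,2R)$ is at least $\eta R$. This is a Borel set, and by Lemma \ref{cone} it contains $E(\eps,R)\cap B(o,r/8)$. We estimate
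$$I=\int_{E'}\int_M\Delta F_x(B_p)\,d\|T\|(x)\,dp$$
in two ways.

Fix $x\in\spt T$. The function $F_x$ is $2r$-Lipschitz on $B(o,r)$, so testing against a cut-off function gives $\Delta F_x(B(o,r/4))\lesssim r^k$. All the balls $B_p$ lie in $B(o,r/4)$. Hence
$$I\lesssim R^kr^k\,\bM(T).$$

Now fix $p\in E'$. For $x\in\spt T$ we have $d(x,\cdot)\geq r/4$ on $B_p$, so $F_x$ oscillates by at least $\eta Rr/4$ on $\bar B(p,2R)$. By \eqref{convex} there is a $c\in(0,1/2)$, depending only on $k$, with
\begin{equation}\label{either}
|(\nabla F_x)_{B_p}|+R^{1-k}\Delta F_x(B_p)\geq2c\eta r.
\end{equation}
Consider the map $\Pi_p:M\to\gamma$ given by $\Pi_p(x)=p-(\nabla F_x)_{B_p}$. It is $1$-Lipschitz by \eqref{quad}. It is the identity on $\gamma$, since $\nabla F_x(q)=q-x$ for $x\in\gamma$. Therefore $(\Pi_p)_\#T=m\cur{B(o,r)}$, and
$$\|T\|\{x:|\Pi_p(x)-p|<c\eta r\}\gtrsim(\eta r)^k.$$
On this set \eqref{either} gives $\Delta F_x(B_p)\geq c\eta rR^{k-1}$. Hence
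$$I\gtrsim\vol(E')\,(\eta r)^{k+1}R^{k-1}.$$
The two estimates yield $\vol(E')\lesssim\eta^{-k-1}R\,\bM(T)/r$, as required.
\end{proof}

\begin{proof}[Proof of Theorem B]
Since $M$ is proper, for $o\in\gamma$ and $r>0$ we can define
$$e=e_{o,r}:X\to M,\qquad e\big((x_j)\big)=\om\text{-}\lim\sigma(o,x_j,r/\lambda_j).$$
This map is $r$-Lipschitz. It satisfies $d(o,e(x))=r\,d(*,x)$ for $x\in X$, and $e(v)=o+rv$ for $v\in\gamma_\om$. Let $f$ be the linking disk.

\vskip 5pt

\noindent{\bf Part (1).} The projection $\pi$ is constant on the geodesic from $x$ to $\pi(x)$, so the geodesic homotopy from $f|_{\partial\mD^k}$ to $\pi\circ f|_{\partial\mD^k}$ misses $*$. Hence a non-zero multiple of the unit sphere of $\gamma_\om$ bounds a singular chain in $X\setminus\{*\}$. Subdivide this chain finely, and replace each simplex by the iterated geodesic cone over its vertices. We obtain a Lipschitz chain missing some ball $U(*,\theta)$, whose boundary is a homologically non-trivial polyhedral cycle in $\gamma_\om\setminus\{*\}$. After adding the radial homotopy of that cycle to $\partial B(0,\theta)$, we have a current $T_0\in\bI_k(X)$ which misses $U(*,\theta)$ and has boundary $m\,\partial\cur{B(0,\theta)}$, with $m\neq0$.

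The image of $T_0$ under $e_{o,r/\theta}$ is admissible for $(o,r)$. So $\dv(o,r)\leq\theta^{-k}\bM(T_0)\,r^k$ for all $o$ and $r$. Theorem A now gives (1) for $r\geq4R$, and for smaller $r$ it is trivial.

\vskip 5pt

\noindent{\bf Part (2).} Fix $o\in\gamma$, and use it as the origin. Let $x\in f(\partial\mD^k)$, $v=\pi(x)$ and $F=F_{e(x)}$. By compactness, $|v|$ is bounded away from zero. From $d(x,v)^2\leq d(x,*)^2-|v|^2$ we get $F(rv)\leq F(0)-r^2|v|^2/2$. As $r\to\infty$, the function $F$ is $O(r)$-Lipschitz on $B(0,3R)$. At a point $q$ of this ball where $F$ is differentiable, convexity gives
$$r\langle\nabla F(q),v\rangle\leq F(rv)-F(q)+\langle\nabla F(q),q\rangle\leq-r^2|v|^2/2+O(r),$$
uniformly in $x$ and $q$. Put $h=d(f(\mD^k),\gamma_\om)$, and fix $r\geq6R/h$ so large that the right hand side is always negative.

Let $B\subset B(0,3R)$ be any ball. The map $z\mapsto-(\nabla F_{e(f(z))})_B$ is continuous on $\mD^k$ by \eqref{quad}. On $\partial\mD^k$ it has positive inner product with $\pi\circ f$, so the two maps are homotopic there as maps to $\mR^k\setminus\{0\}$. It must therefore vanish somewhere on $\mD^k$.

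Fix $x_0\in e(f(\mD^k))$. The set $e(f(\mD^k))$ has diameter at most $r\delta h$, so \eqref{quad} gives $|(\nabla F_{x_0})_B|\leq r\delta h$. As $B$ was arbitrary, $F_{x_0}$ is $r\delta h$-Lipschitz on $B(0,3R)$. On this ball $d(x_0,\cdot)\geq rh/2$, so $d(x_0,\cdot)$ is $2\delta$-Lipschitz there. Lemma \ref{cone} with $\eta=8\delta$ shows that $o\notin E(\eps,R)$ whenever $12\sqrt\delta R\leq\eps\leq R$.
\end{proof}

Two simple observations will be used below. Restricting approximate half-flats shows that
\begin{equation}\label{thick}
p\in E(\eps,R)\quad\Longrightarrow\quad B(p,R)\subset E(\eps,2R).
\end{equation}
Moreover, if $M$ is proper and $\gamma$ bounds no half-flat, then each point of $\gamma$ lies in some $E(\eps,R)$. Otherwise an ultralimit of $(1/n,n)$-half-flats at that point would be a half-flat.

We end the section with the examples which show optimality.

\vskip 10pt

\noindent{\bf Example:} Let $0\in N\subset\mZ$, and put $\nu(r)=\#(N\cap[-r,r])$. For each $n\in N$, cut the Euclidean plane along the two vertical rays from $(n,0)$, and insert a quarter plane in each cut. The result is a CAT(0) square complex $Y$, in which the horizontal axis $\ell$ is a geodesic. Let $M=Y\times\mR^{k-1}$ and $\gamma=\ell\times\mR^{k-1}$.

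At a point of $N\subset\ell$, every direction of $Y$ makes an angle at least $3\pi/4$ with one of the two directions of $\ell$. So no segment leaves $\gamma$ orthogonally at a point of $N\times\mR^{k-1}$. The balls of radius $1/2$ about these points are all isometric. By compactness, $N\times\mR^{k-1}\subset E(\eps,1/10)$ for some $\eps$ depending only on $k$. For large $r$, \eqref{thick} gives
$$\vol\big(E(\eps,1/5)\cap B(0,r/8)\big)\gtrsim\nu(r/16)\,r^{k-1}.$$

On the other hand, let $V\subset Y$ consist of the points above $\ell$ which are within distance $r$ of $\ell$ and project to $[-r,r]$. It has area $\lesssim\nu(r)r^2$ and perimeter $\lesssim\nu(r)r$. Removing $B(0,r)$ from the boundary of $V\times[-r,r]^{k-1}$ leaves an admissible current, so
$$\dv(0,r)\lesssim\nu(r)\,r^k.$$
Hence the two sides of Theorem A have the same order in $r$ whenever $\nu$ is doubling. We single out three cases.

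\begin{itemize}
\item For $N=\mZ$, the flat is periodic, bounds no half-flat, and has divergence of order $r^{k+1}$. So the exponent $k+1$ in Theorem C, and in Corollary \ref{recurrent} below, is optimal.
\item For $N=\{0\}$, the space $M$ is a proper Euclidean cone, hence its own asymptotic cone. Here $\gamma_\om$ bounds a bi-Lipschitz half-flat, but $\gamma$ bounds no half-flat. The exponent $k-1$ in Theorem B is attained.
\item For $N=\{\pm\lfloor j^{1/\alpha}\rfloor:j\geq0\}$ with $0<\alpha<1$, the function $\dv(0,r)$ has order $r^{k+\alpha}$. So there is no gap at a fixed center, and the infimum over centers in Theorem C is needed.
\end{itemize}

\section{From flats to quasiflats}

In this section we prove Theorem C. Distance functions need not be convex along a quasiflat. We will instead span an almost minimal current $S$ across a sphere of the quasiflat, and contract it towards a distant point. Minimality forces most of $S$ to stay near the quasiflat, and this takes the place of the bound on $\Delta F_x$.

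Here $\lesssim$ and $\gtrsim$ hide constants depending only on $k$ and $L$. We will choose a large $\Lambda_0=\Lambda_0(k,L)$, enlarging it finitely many times, and the hidden constants do not depend on this choice. Throughout, $s>\Lambda_0A$.

Put $u(x)=d(x,\Phi(\mR^k))$. On a maximal $2LA$-separated subset of $\mR^k$ (all of $\mR^k$ if $A=0$), the map $\Phi$ has a $2L$-Lipschitz inverse. Extend this inverse coordinatewise to a Lipschitz map $\rho:M\to\mR^k$, and let $P=\Phi\circ\rho$. There is a $\kappa=\kappa(k,L)\geq1$ with
$$\Lip(\rho)\leq\kappa,\qquad|\rho\Phi(p)-p|\leq\kappa A,\qquad d(x,Px)\leq\kappa(u(x)+A).$$
We take $\Lambda_0\geq10\kappa L$. If $t\geq s$ and $\partial T=m\,\partial D(p,t)$, then $\rho_\#T=m\rho_\#D(p,t)$. Hence
\begin{equation}\label{degree}
\rho_\#T\text{ has multiplicity $m$ on }B(p,t/2),\quad\text{and}\quad|m|t^k\lesssim\bM(T).
\end{equation}
If $Z\in\bI_k(M)$ has bounded support, then $P_\#Z-H_P(\partial Z)$ fills $\partial Z$. So \eqref{homotopy} gives
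\begin{equation}\label{fill}
\Fill(\partial Z)\lesssim\bM(\rho_\#Z)+\int(u+A)\,d\|\partial Z\|.
\end{equation}

\begin{Lem}[Changing the radius]\label{radius}
There is an $\eps_0=\eps_0(k,L)>0$ such that for all $t\geq s$:
\begin{enumerate}
\item $\dv(t)\lesssim\dv(t')$ whenever $t'\geq t$;
\item if $\partial T=m\,\partial D(p,4Lt)$ with $m\neq0$, and $\|T\|(U(\Phi(p),2t))\leq\eps_0t^k$, then $\dv(t)\lesssim\bM(T)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Suppose that $t'\geq t$, that $\partial T=m\,\partial D(p,t')$ with $m\neq 0$, and that $T$ misses $U(\Phi(p),t/(2L))$. Then $T-m(D(p,t')-D(p,t))$ is admissible for $(p,t)$, and its mass is $\lesssim\bM(T)$ by \eqref{degree}. This proves (1).

For (2), choose $\tau\in(t,2t)$ so that $T_1=T\res\bar U(\Phi(p),\tau)$ is integral and $\bM(\partial T_1)\leq\eps_0t^{k-1}$. The cycle $\partial T_1$ lies on the sphere of radius $\tau$. For small $\eps_0$, it has a filling $V$ of mass at most $t^k$ within distance $t/2$ of that sphere. For $k\geq2$ this follows from the isoperimetric inequality and Lemma \ref{qmin}, and for $k=1$ the cycle is zero. Now apply the first paragraph to $T-T_1+V$, whose mass is $\lesssim\bM(T)$ by \eqref{degree}.
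\end{proof}

The main part of the proof is the following statement.

\vskip 10pt

\noindent{\bf Assertion:} For suitable $\Lambda_0$ and $c_0=c_0(k,L)>0$, if $r\geq\Lambda_0s$ and
\begin{equation}\label{hyp}
\dv(t)\geq\Lambda_0t^k\quad\text{for all }t\in[s,r],
\end{equation}
then $\dv(r)\geq c_0r^{k+1}/s$.

\vskip 10pt

We first show that it implies the theorem.

\begin{proof}[Proof of Theorem C]
Let $C\geq1$ be the constant in Lemma \ref{radius}(1). Put $n=\max\{\Lambda_0,2^kC\Lambda_0/c_0\}$ and $\Lambda=C\Lambda_0n^k$. If $\dv(s)\geq\Lambda s^k$, that lemma gives \eqref{hyp} for $r=ns$. If \eqref{hyp} holds for some $r\geq ns$, the Assertion gives
$$\dv(r)\geq c_0nr^k\geq C\Lambda_0(2r)^k.$$
By the lemma again, \eqref{hyp} then holds for $2r$. So \eqref{hyp} holds for every $r$. The conclusion, with $c=\min\{c_0,\Lambda_0/n\}$, follows from the Assertion for $r\geq ns$, and from \eqref{hyp} for $s\leq r\leq ns$.
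\end{proof}

We now assume \eqref{hyp}, and prove the Assertion in four steps. The first says that a current of Euclidean size can be cut off near the quasiflat at small cost. We write $Z^a=Z\res\{u>a\}$.

\vskip 10pt

\noindent{\bf Step 1:} {\it For each $\eta\in(0,1)$ there is a $K=K(\eta,k,L)\geq 1$ such that the following holds if $\Lambda_0\geq K$. Let $Ks\leq h\leq r/\eta$. Let $Z\in\bI_k(M)$ have bounded support, with $\bM(Z)\leq h^k$ and $\spt\partial Z\subset\{u=0\}$. Then for some $a\in[h/K,\eta h]$ the current $Z^a$ is integral, its boundary lies in $\{u=a\}$, and}
$$a\,\bM(\partial Z^a)+\bM(\rho_\#Z^a)\leq\eta h^k.$$

\begin{proof}
Rescale $M$ and $\mR^k$ so that $h=1$. Let $b_0\leq\eta$ be a small positive number, and put
$$b_{i+1}=b_i\exp(-b_i^{-k}),\qquad N=\lceil1/b_0\rceil.$$
Slicing gives $\int_0^\infty\bM(\partial Z^a)\,da\leq1$, while $\int_{b_{i+1}}^{b_i}b_i^k\,da/a=1$. So for $0\leq i\leq N$ we can choose $a_i\in(b_{i+1},b_i)$ such that $Z^{a_i}$ is integral, has boundary in $\{u=a_i\}$, and satisfies
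\begin{equation}\label{levels}
a_i\,\bM(\partial Z^{a_i})\leq b_i^k.
\end{equation}
We take $K\geq2/b_{N+1}$, so that all the numbers $a_i/2$ lie in $[s,r]$. Write $\rho_\#Z^{a_i}=\cur{g_i}$. We claim that, for $K$ large enough,
\begin{equation}\label{support}
\vol\{g_i\neq0\}\lesssim b_i^k.
\end{equation}

Fix $i$, and put $a=a_i$, $g=g_i$, $t=a/2$ and $H=H_P(\partial Z^a)$. By \eqref{homotopy} and \eqref{levels}, both $\bM(H)$ and $t|Dg|(\mR^k)$ are $\lesssim b_i^k$. For $p\in\mR^k$ put
$$B_p=B(p,4Lt),\qquad U_p=U(\Phi(p),2t),\qquad\beta(p)=t|Dg|(B_p)+\|H\|(U_p).$$
For a given $x\in M$, the set of $p$ with $x\in U_p$ has diameter $\lesssim t$. So Fubini's theorem gives $\int\beta(p)\,dp\lesssim t^kb_i^k$.

Let $m_p\in\mZ$ be a median of $g$ on $B_p$. Among all constants it minimizes the $L^1(B_p)$-distance to $g$, so the Poincar\'e inequality gives $\int_{B_p}|g-m_p|\lesssim\beta(p)$. If $m_p=0$, we conclude that
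\begin{equation}\label{local}
\vol\big(B_p\cap\{g\neq0\}\big)\lesssim\beta(p).
\end{equation}
If $m_p\neq0$, consider
$$T_p=Z^a+H-\Phi_\#\cur{g-m_p1_{B_p}}.$$
Its boundary is $m_p\,\partial D(p,4Lt)$. Its mass is $\lesssim1$, since $\|g-m_p1_{B_p}\|_1\leq\|g\|_1\lesssim1$. The current $Z^a$ has no mass in $U_p$, and $\Phi^{-1}(U_p)\subset B_p$. Hence $\|T_p\|(U_p)\lesssim\beta(p)$. But \eqref{hyp} gives $\dv(t)\geq K(b_{N+1}/2)^k$. For large $K$ this is incompatible with the conclusion of Lemma \ref{radius}(2) for $T_p$, so $\|T_p\|(U_p)>\eps_0t^k$. Thus $\beta(p)\gtrsim t^k$, and \eqref{local} holds in this case too. Integrating \eqref{local} over $p$ proves \eqref{support}.

To control multiplicities, we compare two consecutive levels. Choose $i<N$ with $\|Z\|\{a_{i+1}<u\leq a_i\}\leq1/N$. Then $\|g_i-g_{i+1}\|_1\lesssim b_0$. The Sobolev inequality gives $\|g_i\|_{k/(k-1)}\lesssim\bM(\partial Z^{a_i})$, where the exponent is $\infty$ if $k=1$. Hence
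\begin{align*}
\|g_i\|_1&\leq\|g_i-g_{i+1}\|_1+\vol\{g_{i+1}\neq0\}^{1/k}\,\|g_i\|_{k/(k-1)}\\
&\lesssim b_0+b_{i+1}\bM(\partial Z^{a_i})\leq2b_0,
\end{align*}
using $b_{i+1}<a_i$ and \eqref{levels}. So $a=a_i$ works if $b_0$ is a small enough multiple of $\eta$.
\end{proof}

Fix $o\in\mR^k$, use it as the origin, and write $D=D(o,r)$.

\vskip 10pt

\noindent{\bf Step 2:} {\it There is a $C_0=C_0(k,L)\geq1$ such that every quasi-minimizing filling $S$ of $\partial D$ is supported in $\{u\leq C_0s\}$.}

\begin{proof}
We have $\bM(S)\leq5\bM(D)\lesssim r^k$. By Lemma \ref{qmin}, $\spt S$ is bounded and $h=\sup_{\spt S}u$ satisfies $h\lesssim r$. We may assume $h\geq s$. Pick $x_0\in\spt S$ with $u(x_0)>h/2$, and put
$$\varphi(x)=|\rho(x)-\rho(x_0)|,\qquad S_t=S\res\{\varphi\leq t\},\qquad v(t)=\bM(S_t).$$

We first bound $v$. The current $\rho_\#S_t$ is the restriction of $\rho_\#D$ to a ball of radius $t$, so its mass is $\lesssim(t+h)^k$. Similarly $\|\partial D\|\{\varphi\leq t\}\lesssim(t+h)^{k-1}$. Quasi-minimality and \eqref{fill} give
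$$v(t)\leq C_1\big((t+h)^k+hv'(t)\big)$$
for almost every $t>0$, with $C_1=C_1(k,L)$. The function $v$ is bounded and non-decreasing. Multiplying by $e^{-t/(C_1h)}$ and integrating, we get
\begin{equation}\label{upper}
v(t)\leq\frac1h\int_t^\infty e^{-(\tau-t)/(C_1h)}(\tau+h)^k\,d\tau\lesssim(t+h)^k.
\end{equation}

We will choose a large $n>2\kappa^2$, and then a small $\eta$, both depending only on $k$ and $L$. By \eqref{upper} and slicing, there is a $t_0\in(2nh,3nh)$ such that $S_{t_0}$ is integral and $\bM(\partial S_{t_0})\lesssim(nh)^{k-1}$. Put
$$Z=S_{t_0}+H_P(\partial S_{t_0}).$$
Then $\partial Z$ lies in $\{u=0\}$, and $\bM(Z)\leq h_1^k$, where $h_1=C_2nh$ and $C_2=C_2(k,L)\geq1$. The homotopy term is supported in $\{u\leq\kappa A\}\cup\{\varphi\geq t_0-2\kappa^2h\}$. So $Z$ agrees with $S$ on $\{u>\kappa A,\ \varphi\leq nh\}$.

Take $\eta$ so small that $\eta h_1\leq\min\{h/4,r\}$, which is possible since $h\lesssim r$. Let $K$ be given by Step 1, and suppose that $h\geq Ks$. Applying Step 1 to $Z$ at scale $h_1$ gives a level $a\in[s,h/4]$. For $t\leq nh$ put
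$$Y_t=Z^a\res\{\varphi\leq t\}=S\res\{u>a,\ \varphi\leq t\},\qquad v_1(t)=\bM(Y_t).$$
The current $\rho_\#Y_t$ is a restriction of $\rho_\#Z^a$. For almost every $t$, the boundary $\partial Y_t$ is the sum of a restriction of $\partial Z^a$ and a slice. So quasi-minimality and \eqref{fill} give
$$v_1(t)\leq C_3\big(\eta h_1^k+hv_1'(t)\big),$$
with $C_3$ independent of $n$ and $\eta$.

For $t\geq\kappa h$, the set $\{u>a,\ \varphi\leq t\}$ contains $U(x_0,h/4)$. So $v_1(t)\geq c_k(h/4)^k$ by Lemma \ref{qmin}. If $\eta$ is small in terms of $n$, it follows that $v_1\leq2C_3hv_1'$ almost everywhere on $[\kappa h,nh]$. Thus
$$h^ke^{(n-\kappa)/(2C_3)}\lesssim v_1(nh)\leq v(nh)\lesssim n^kh^k.$$
For large $n$ this is absurd. Hence $h<Ks$, and we take $C_0=K$.
\end{proof}

Put $b=C_0s$. By Lemma \ref{qmin}, we can fix a quasi-minimizing filling $S$ of $\partial D$ with
$$\bM(S)\leq\Fill(\partial D)+br^{k-1}.$$

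\vskip 5pt

\noindent{\bf Step 3:} {\it For all $x\in\bar U(\Phi(o),Lr)$ and $\tau\in[0,1]$,}
$$\|S\|\{y:u(\sigma(y,x,\tau))>b\}\lesssim(\tau+b/r)\,r^k.$$

\begin{proof}
Let $w$ be $1$ on $\{u\leq b\}$ and $1/2$ elsewhere. We claim that every filling $S_0$ of $\partial D$ satisfies
\begin{equation}\label{discount}
\bM_w(S_0)\geq\Fill(\partial D).
\end{equation}
Indeed, Lemma \ref{qmin} gives a quasi-minimizing filling $S_1$ with $\bM_w(S_1)\leq\bM_w(S_0)$, and $\bM_w(S_1)=\bM(S_1)$ by Step 2.

The map $\chi(y)=\sigma(y,x,\tau)$ is $1$-Lipschitz, and it moves points of $\spt\partial D$ by at most $2L\tau r$. So $\bM(H_\chi(\partial D))\leq C\tau r^k$, with $C=C(k,L)$. Applying \eqref{discount} to the filling $\chi_\#S-H_\chi(\partial D)$ gives
\begin{align*}
\Fill(\partial D)&\leq\int w\circ\chi\,d\|S\|+C\tau r^k\\
&=\bM(S)-\tfrac12\|S\|\{u\circ\chi>b\}+C\tau r^k.
\end{align*}
The estimate now follows from the choice of $S$.
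\end{proof}

\vskip 5pt

\noindent{\bf Step 4:} {\it Every $T$ admissible for $(o,r)$ has $\bM(T)\gtrsim r^{k+1}/b$.}

\begin{proof}
We will contract $T$ towards a point $y$ of $S$, and use a solid angle at $y$ to show that part of it must leave $\{u\leq b\}$. We then average over $y$ and apply Step 3.

Let $\partial T=m\,\partial D$. The radial retraction
$$x\mapsto\sigma\big(\Phi(o),x,\min\{1,Lr/d(\Phi(o),x)\}\big)$$
is $2$-Lipschitz and preserves admissibility. So we may assume that $\spt T\subset\bar U(\Phi(o),Lr)$. Put
$$Y=\{y\in\spt S:|\rho(y)|<r/(8L^2)\}.$$
By \eqref{degree}, $\|S\|(Y)\gtrsim r^k$. Let $\mu$ be the restriction of $\|S\|$ to $Y$, normalized to a probability measure. For $x\in\bar U(\Phi(o),Lr)$, Step 3 gives
\begin{equation}\label{prob}
\mu\{y:u(\sigma(y,x,\tau))>b\}\lesssim\tau+b/r.
\end{equation}
By Step 2, $Y\subset U(\Phi(o),r/(4L))$ once $\Lambda_0$ is large. Hence
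\begin{equation}\label{far}
r/(4L)\leq d(x,y)\leq2Lr\quad\text{for }y\in Y,\ x\in\spt T\cup\Phi(\partial B(o,r)).
\end{equation}

\vskip 5pt

\noindent{\it The solid angle.} Fix $y\in Y$, and define $\Psi:M\to\mR^{k+1}$ by
$$\Psi(x)=\big(\rho(x)-\rho(y),\ (u(x)-b)_+\big).$$
The triangle inequality through $Px$ and $Py$ shows that
\begin{equation}\label{proper}
d(x,y)\lesssim|\Psi(x)|+b.
\end{equation}
For $t>0$, the map $G_t=\Psi/\max\{|\Psi|,t\}$ has Lipschitz constant $\lesssim1/t$. For an integer rectifiable $k$-current $Z$, let $V_t(Z)$ be the integral of $dz_1\wedge\dots\wedge dz_k$ over $(G_t)_\#Z$, divided by the volume of the unit ball of $\mR^k$. It has the following properties.

\begin{enumerate}
\item[(a)] $|V_t(Z)|\lesssim t^{-k}\bM(Z)$. Since the form is exact, $V_t$ vanishes on cycles. So $|V_t(Z)|\lesssim t^{-k}\Fill(\partial Z)$ for integral $Z$.

\item[(b)] $V_t(D)=1$ for $t\leq r/2$. Indeed, $G_t\circ\Phi$ takes values in $\mR^k\times\{0\}$, and maps $\partial B(o,r)$ with degree one to the unit sphere of that subspace.

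\item[(c)] If $\spt Z\subset\{|\Psi|\geq t\}$, then $V_{t'}(Z)=V_t(Z)$ for $t'\leq t$, and
$$|V_t(Z)|\lesssim t^{-k}\int\min\{1,(u-b)_+/t\}\,d\|Z\|.$$
Indeed, $G_{t'}=G_t$ on $\spt Z$, and $(G_t)_\#Z$ lies in the unit sphere of $\mR^{k+1}$. On that sphere our form is $\pm z_{k+1}$ times the area form.
\end{enumerate}

\vskip 5pt

\noindent{\it Contracting $T$.} By \eqref{far} and \eqref{proper}, there are $c_1\in(0,1/2]$ and $C_4\geq1$, depending only on $k$ and $L$, such that
\begin{equation}\label{away}
|\Psi(\sigma(y,x,\tau))|\geq c_1\tau r
\end{equation}
for all $x$ as in \eqref{far} and all $\tau\in[C_4b/r,1]$. Let $\tau_0\in(0,1)$ be a small constant, to be chosen below, and put $\tau_i=2^{-i}\tau_0$ and $t_i=c_1\tau_ir$. Let $j\geq0$ be the largest index with $\tau_j\geq C_4b/r$. It exists when $\Lambda_0$ is large in terms of $\tau_0$, and $\tau_j<2C_4b/r$.

Define the cone $f_y:\bar B(o,r)\to M$ by
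$$f_y(\tau q)=\sigma(y,\Phi(q),\tau)\qquad\text{for }|q|=r,\ \tau\in[0,1].$$
This map is $3L$-Lipschitz. Let $W[\tau,\tau']$ be the push-forward under $f_y$ of the region $\{\tau r<|q|<\tau'r\}$. Let $\chi(x)=\sigma(y,x,\tau_j)$, which is $\tau_j$-Lipschitz. Then $T$ has the same boundary as $mD$, and also the same boundary as $mW[\tau_j,1]+\chi_\#T$. By (a), (b), (c) and \eqref{away},
\begin{equation}\label{angle}
1=V_{t_0}(W[\tau_0,1])+\sum_{i=1}^jV_{t_i}(W[\tau_i,\tau_{i-1}])+\frac1mV_{t_j}(\chi_\#T).
\end{equation}
For $0\leq i\leq j$ put
$$\xi_i(y)=(\tau_ir)^{-k}\vol\{q\in B(o,\tau_ir):u(f_y(q))>b\},$$
and put
$$\zeta(y)=r^{-k}\|T\|\{x:u(\sigma(y,x,\tau_j))>b\}.$$
By (c), the $i$-th term of the sum in \eqref{angle} has absolute value $\lesssim\xi_{i-1}(y)$, and the last term has absolute value $\lesssim\zeta(y)$.

For the first term we use Step 1, with a small $\eta$ to be chosen below. The cone $W=W[0,1]$ has boundary $\partial D$ and mass at most $h^k$, where $h\geq r$ is a fixed multiple of $r$. If $\Lambda_0$ is large in terms of $\eta$, we obtain a level $a$ with $b\leq a\lesssim\eta r$. By \eqref{fill}, $\Fill(\partial W^a)\lesssim\eta r^k$. Now
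$$W[\tau_0,1]=W[\tau_0,1]\res\{u\leq a\}+W^a-W[0,\tau_0]\res\{u>a\}.$$
Apply (c) to the first summand, and (a) to the other two. This gives
$$|V_{t_0}(W[\tau_0,1])|\lesssim\eta\tau_0^{-k-1}+\eta\tau_0^{-k}+\xi_0(y).$$
Altogether, for every $y\in Y$,
$$1\lesssim\eta\tau_0^{-k-1}+\sum_{i=0}^j\xi_i(y)+\zeta(y).$$

\vskip 5pt

\noindent{\it Averaging.} By \eqref{prob} and Fubini's theorem,
$$\int\xi_i\,d\mu\lesssim\tau_i,\qquad\int\zeta\,d\mu\lesssim\tau_jr^{-k}\bM(T).$$
Since $\sum\tau_i\leq2\tau_0$ and $\tau_j\lesssim b/r$, we obtain
$$1\leq C_5\Big(\eta\tau_0^{-k-1}+\tau_0+\frac{b\,\bM(T)}{r^{k+1}}\Big),$$
where $C_5$ is independent of $\tau_0$, $\eta$ and $\Lambda_0$. Choose $\tau_0$, and then $\eta$, so that the first two terms contribute at most $1/2$. Finally choose $\Lambda_0$. We get $\bM(T)\geq r^{k+1}/(2C_5b)$.
\end{proof}

Since $b=C_0s$ and $o$ was arbitrary, Step 4 proves the Assertion. This completes the proof of Theorem C.

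\section{Some applications}

Our first application weakens both hypotheses of \cite[Theorem C]{FL}. Fix $o\in\gamma$. Call $p\in\gamma$ an {\it $(\eps,R)$-return} if there are isometries $g$ of $M$ and $\iota$ of $\gamma$ such that $\iota(o)=p$ and $d(g(q),\iota(q))\leq\eps$ on $\bar B(o,R)$. Let $N_{\eps,R}(r)$ be the largest cardinality of a $1$-separated set of such returns in $B(o,r)$.

\begin{Cor}[Periodic and recurrent flats]\label{recurrent}
A $k$-flat $\gamma$ in a proper CAT$(0)$-space bounds a half-flat in each of the following cases:
\begin{enumerate}
\item $\gamma$ is periodic, and $\liminf_{r\to\infty}\dv(o,r)/r^{k+1}=0$;
\item $\gamma_\om$ has a linking disk, and $\limsup_{r\to\infty}N_{\eps,R}(r)/r^{k-1}=\infty$ for all $\eps,R>0$.
\end{enumerate}
\end{Cor}

\begin{proof}
Suppose that $\gamma$ bounds no half-flat. Then $o\in E(3\eps,R)$ for some $\eps$ and some $R\geq1$. Let $p$ be an $(\eps,R)$-return. If $\psi$ were an $(\eps,R)$-half-flat at $p$, then $g^{-1}\circ\psi\circ(\iota\times\mathrm{id})$, corrected at height zero, would be a $(3\eps,R)$-half-flat at $o$. So $p\in E(\eps,R)$, and $B(p,R)\subset E(\eps,2R)$ by \eqref{thick}. For large $r$, Theorem A now gives
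$$N_{\eps,R}(r)\leq C\,\dv(o,16r)/r.$$
In case (1) this is impossible, since $N_{\eps,R}(r)$ has order $r^k$. In case (2), Theorem B gives $N_{\eps,R}(r)=O(r^{k-1})$ in the same way, which is again a contradiction.
\end{proof}

The examples with $N=\mZ$ and $N=\{0\}$ show that both growth conditions are optimal. Next, \cite[Corollary 5.1]{FL} gives no half-flats when the image flat is not periodic. The following statement covers that case.

\begin{Cor}[Constraints on quasi-isometric embeddings]
Let $\phi:M_1\to M_2$ be a quasi-isometric embedding of proper CAT$(0)$-spaces, and let $\gamma_1\subset M_1$ be a $k$-flat which bounds a half-flat. Then every $k$-flat $\gamma_2$ at finite Hausdorff distance from $\phi(\gamma_1)$ satisfies conclusion (1) of Theorem B. If $M_2$ is cocompact, some limit of translates of $\gamma_2$ bounds a half-flat.
\end{Cor}

\begin{proof}
The map $\phi$ induces a bi-Lipschitz embedding of asymptotic cones. So $(\gamma_2)_\om$ bounds a bi-Lipschitz half-flat, and has a linking disk. By Theorem B, for each $n$ there is a $(1/n,n)$-half-flat at some $p_n\in\gamma_2$. If $M_2$ is cocompact, translate the points $p_n$ into a compact set and pass to a limit.
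\end{proof}

For the last application we recall two things from \cite{HKS}. First, the super-Euclidean divergence which defines a Morse quasiflat includes the following requirement. For each fixed $m\neq0$, the infimal mass of admissible currents of multiplicity $m$, divided by $r^k$, tends to infinity with $r$, uniformly in the center. Second, if a quasiflat in a proper CAT(0)-space is not Morse, then in some asymptotic cone, with base-points moving along the quasiflat, its limit is a flat which bounds a half-flat \cite[Theorems 1.11, 1.12 and Proposition 1.15]{HKS}.

\begin{Cor}[Divergence of Morse quasiflats]
Let $\Phi$ be a $k$-dimensional quasiflat in a complete space $M$ with a conical bicombing.
\begin{enumerate}
\item If $\Phi$ is Morse, then $\liminf_{r\to\infty}\dv(r)/r^{k+1}>0$.
\item If $M$ is a proper CAT$(0)$-space and $\liminf_{r\to\infty}\dv(r)/r^{k+1}=0$, then in some asymptotic cone with moving base-points the limit of $\Phi$ is a flat which bounds a half-flat.
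\end{enumerate}
\end{Cor}

\begin{proof}
By \eqref{degree}, admissible currents of mass at most $\Lambda r^k$ have bounded multiplicity for large $r$. So a Morse quasiflat has $\dv(s)\geq\Lambda s^k$ for all large $s$, and Theorem C gives (1). Part (2) follows from (1) and the result quoted above.
\end{proof}

For instance, part (1) applies to every $k$-dimensional quasiflat in a proper CAT(0)-space of asymptotic rank $k$. It also applies to highest abelian subgroups of fundamental groups of compact special cube complexes. Both are Morse by \cite[Section 1.6]{HKS}.

\vskip 10pt

\noindent{\bf Remarks: (1)} Wenger's bound for maximal flats \cite{We2} uses the nearest point projection, which is Lipschitz because a flat is convex. Corollary \ref{recurrent}(1) is close in spirit to his result. The main new points here are the inequality for arbitrary flats in Theorem A, and the passage to quasiflats in Theorem C.

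\noindent{\bf (2)} We claim no novelty for the gap phenomenon when $k=1$. Charney and Sultan \cite{CS} proved that super-linear lower divergence of a geodesic in a CAT(0)-space is at least quadratic. Sisto and Zalloum \cite{SZ} proved that Morse geodesics in injective spaces are strongly contracting. Dru\c tu, Spriano and Zbinden \cite{DSZ} extended this, together with local-to-global results, to spaces with a bounded geodesic combing.

\noindent{\bf (3)} Several ingredients have precedents. Building half-flats from long geodesics chosen by a degree argument is the method of \cite{FL}. The maps $e_{o,r}$ are a form of the retraction of an asymptotic cone onto the Tits cone, as in \cite{Kl}. Steps 1 and 2 are versions, for a finite range of scales, of the coarse neck property of \cite{HKS} and of the Morse lemmas of \cite{KlL} and \cite{HKS}. The extra factor $r$ comes from Steps 3 and 4. Step 3 is a coarse counterpart of the classical fact that convex functions are subharmonic on minimal surfaces.

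\begin{thebibliography}{HKS}

\bibitem[AK]{AK} L. Ambrosio and B. Kirchheim, {\it Currents in metric spaces}, Acta Math. 185 (2000), 1--80.

\bibitem[BD]{BD} J. Behrstock and C. Dru\c tu, {\it Higher dimensional divergence for mapping class groups}, arXiv:1305.2994.

\bibitem[BH]{BH} M. Bridson and A. Haefliger, {\it Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CS]{CS} R. Charney and H. Sultan, {\it Contracting boundaries of CAT(0) spaces}, J. Topol. 8 (2015), 93--117.

\bibitem[DSZ]{DSZ} C. Dru\c tu, D. Spriano and S. Zbinden, {\it Weak rank rigidity for groups with a navigable path system}, arXiv:2605.29837.

\bibitem[Ek]{Ek} I. Ekeland, {\it On the variational principle}, J. Math. Anal. Appl. 47 (1974), 324--353.

\bibitem[EG]{EG} L. C. Evans and R. F. Gariepy, {\it Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem[FL]{FL} S. Francaviglia and J.-F. Lafont, {\it Large scale detection of half-flats in CAT(0)-spaces}, arXiv:0912.1172.

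\bibitem[HKS]{HKS} J. Huang, B. Kleiner and S. Stadler, {\it Morse quasiflats I}, J. Reine Angew. Math. 784 (2022), 53--129. Numbering as in arXiv:1911.04656.

\bibitem[KaL]{KaL} M. Kapovich and B. Leeb, {\it 3-manifold groups and nonpositive curvature}, Geom. Funct. Anal. 8 (1998), 841--852.

\bibitem[Kl]{Kl} B. Kleiner, {\it The local structure of length spaces with curvature bounded above}, Math. Z. 231 (1999), 409--456.

\bibitem[KlL]{KlL} B. Kleiner and U. Lang, {\it Higher rank hyperbolicity}, Invent. Math. 221 (2020), 597--664.

\bibitem[SZ]{SZ} A. Sisto and A. Zalloum, {\it Morse subsets of injective spaces are strongly contracting}, arXiv:2208.13859.

\bibitem[We1]{We1} S. Wenger, {\it Isoperimetric inequalities of Euclidean type in metric spaces}, Geom. Funct. Anal. 15 (2005), 534--554.

\bibitem[We2]{We2} S. Wenger, {\it Filling invariants at infinity and the Euclidean rank of Hadamard spaces}, Int. Math. Res. Not. (2006); arXiv:math/0512561.

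\end{thebibliography}

\end{document}
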